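\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Amenability by counting eigenvalues]{Amenability of von Neumann
algebras by counting the eigenvalues of Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Cipriani and Sauvageot
that a von Neumann algebra carrying a Dirichlet form of subexponential
spectral growth is amenable. It combines the Cauchy--Schwarz inequality with
a cut-off of the spectrum, and needs subexponential growth only along a
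subsequence. The same argument proves their theorem on relative amenability.
\end{abstract}
\maketitle

\section{Introduction and outline of the results.}

A countable discrete group $\Gamma$ is amenable if it carries a conditionally
negative definite function $\ell$ with $\sum_g e^{-t\ell(g)}<\infty$ for all
$t>0$. This criterion goes back to the work of Guentner and Kaminker on
compression \cite{GK}. One can prove it by realizing the functions
$e^{-t\ell}$ as coefficients of the regular representation (see
\cite[\S4.1]{CTV}). Naor and Peres \cite{NP} reached the compression theorem
by another route, through Kesten's theorem \cite{K}: on a non-amenable group
a random walk escapes quickly, while the mean of $\ell$ along the walk grows
at most linearly.

Cipriani and Sauvageot extended the criterion to $\sigma$-finite von Neumann
algebras $N$, with a Dirichlet form in place of $\ell$. Let $L$ be the
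generator of the form and $\beta_n$ the number of its eigenvalues in $[0,n]$.
Their main theorem \cite[Theorem 3.15]{CS} states that $N$ is amenable if $L$
has discrete spectrum and $\limsup_n\beta_n^{1/n}=1$. They also prove a
version for inclusions of finite von Neumann algebras \cite[Theorem 4.6]{CS}.

Their proof follows the first route. The growth condition is shown to make
$e^{-tL}$ trace class. The modular theory of $N\overline{\otimes}N^\circ$ is
then used to extend a functional $\varphi_t$, attached to $e^{-tL}$, to a
normal functional on this algebra. The extension is represented by a vector of
the standard cone, which embeds the correspondence of $e^{-tL}$ in the coarse
one. Caspers \cite[\S\S2 and 8]{Ca} treats conservative forms along similar
lines, with Hilbert--Schmidt maps and again the standard form of
$N\overline{\otimes}N^\circ$.

In this note we follow the second route, on which none of these steps is
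needed. If $N$ is not amenable, there are a finite sum of tensors $h=z^*z$, of
norm less than some $r<1$, and a time $t>0$ with $\varphi_t(h)\ge1$. The
Cauchy--Schwarz inequality gives $\varphi_t(h^m)\ge1$ for $m=1,2,4,\dots$
Each eigenvector of $L$ contributes at most $r^m$ to this number, and the
whole spectrum above $n$ contributes at most $e^{-tn}c^m$, for a constant $c$.
So
\[
1\le \beta_n\, r^m+e^{-tn}c^m ,
\]
and taking $m$ proportional to $n$ shows that $\beta_n$ grows exponentially.
The bound holds for all large $n$, so $\limsup$ can be replaced by $\liminf$
in the theorem. This weaker hypothesis does not force any $e^{-tL}$ to be
Hilbert--Schmidt, and the improvement appears to be new.

Several ingredients are borrowed. The functionals $\varphi_t$ are those of
\cite{CS}, and the criterion for amenability is due to Effros and Lance
\cite{EL}. Taking high powers to absorb a constant is a classical device, used
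for matrix coefficients by Cowling, Haagerup and Howe \cite{CHH}. Expanding a
form on two commuting algebras into product functionals is familiar from the
work of Buchholz, D'Antoni and Longo on the split property \cite{BDL}. The
closest model for the counting is \cite[\S2]{NP}. What we add is the spectral
cut-off, which lets this kind of counting work in any $\sigma$-finite von
Neumann algebra.

Section 2 fixes the notation. Section 3 proves the main theorem, and includes
a proof of the criterion for amenability. Section 4 treats inclusions. No
result of \cite{CS} is used.

\section{Dirichlet forms and their spectral growth}

Let $N$ be a von Neumann algebra with a faithful normal state $\omega$, acting
on $H=L^2(N,\omega)$ with cyclic unit vector $\xi$. Scalar products are linear
in the second variable. The modular operator $\Delta$ and conjugation $J$
satisfy $J\xi=\xi$, $JNJ=N'$ and $\Delta^{1/2}x\xi=Jx^*\xi$ for $x\in N$, and
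$\xi$ is also cyclic for $N'$ (see \cite{T}). Put
\[
i(x):=\Delta^{1/4}x\xi\quad(x\in N),\qquad j(y):=i(JyJ)\quad(y\in N').
\]
The map $i$ is linear, $j$ is antilinear, and
\begin{equation}\label{pair}
(j(y)|i(x))=(\Delta^{1/2}JyJ\xi|x\xi)=(y^*\xi|x\xi)=(\xi|xy\xi).
\end{equation}
Taking $y=JxJ$ shows that $i$, and hence $j$, is a contraction.

As in \cite{CS}, \emph{Dirichlet form} means completely Dirichlet form. This
is a closed, densely defined, nonnegative quadratic form $(\E,\F)$ on $H$
which is $J$-invariant, does not increase when a $J$-real vector is projected
onto $\{\eta=J\eta:\eta\le\xi\}$, and whose matrix amplifications have the
same properties. Let $L\ge0$ be its self-adjoint generator and
$T_t:=e^{-tL}$. We use only the basic link between such forms and Markovian
semigroups \cite{Ci}, \cite{GL}: \emph{there are completely positive
contractions $S_t:N\to N$ such that}
\begin{equation}\label{markov}
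T_t\,i(x)=i(S_t(x))\qquad x\in N,\quad t\ge0.
\end{equation}
We do not assume that $T_t\xi=\xi$.

\begin{defn}[Spectral growth]
Let $P_n$ be the spectral projection of $L$ for the interval $[0,n]$, and let
$\beta_n:=\dim P_nH$, possibly infinite. The form has \emph{subexponential
spectral growth} if $L$ has discrete spectrum and $\limsup_n\beta_n^{1/n}=1$.
\end{defn}

\section{Amenability in the $\sigma$-finite case}

Amenability of $N$ has many equivalent formulations (see \cite[Ch.~V]{Co}). We
use injectivity: there is a projection of norm one from $\B(H)$ onto $N$.

\subsection{A criterion for amenability}
Let $A:=N\odot N'$ be the algebraic tensor product. We regard it as a unital
$*$-subalgebra of $\B(H\otimes H)$, with the operator norm $\|\cdot\|$. Define
a linear functional on $A$ by
\[
\varphi_0(x\otimes y):=(\xi|xy\xi).
\]

\begin{lem}[Effros--Lance]\label{criterion}
If $|\varphi_0(z)|\le\|z\|$ for all $z\in A$, then $N$ is amenable.
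\end{lem}

\begin{proof}
Since $\varphi_0(1)=1$, a Hahn--Banach extension $\psi$ of $\varphi_0$ is a
state on $\B(H\otimes H)$. For $X\in\B(H)$ and $a,b\in N'$, the
Cauchy--Schwarz inequality gives
$|\psi(X\otimes a^*b)|\le\|X\|\,\|a\xi\|\,\|b\xi\|$. As $N'\xi$ is dense, the
formula
\[
(a\xi|E(X)b\xi)=\psi(X\otimes a^*b)
\]
defines a linear contraction $E:\B(H)\to\B(H)$. For $y\in N'$, both
$(a\xi|E(X)yb\xi)$ and $(a\xi|yE(X)b\xi)$ equal $\psi(X\otimes a^*yb)$, so
$E(X)\in N''=N$. For $x\in N$ we have $\psi(x\otimes a^*b)=(a\xi|xb\xi)$, so
$E(x)=x$.
\end{proof}

The hypothesis of the lemma expresses the weak containment of the identity
correspondence in the coarse one. That is the formulation of amenability
verified in \cite{CS}, and it is also what we verify below.

\subsection{Functionals attached to operators}
For $R\in\B(H)$ define a linear functional on $A$, depending linearly on $R$,
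by
\[
\varphi_R(x\otimes y):=(j(y)|R\,i(x)).
\]
Write $\varphi_t:=\varphi_{T_t}$. By \eqref{pair} this agrees with the earlier
notation when $t=0$. Let $\|z\|_\wedge$ be the infimum of
$\sum_k\|x_k\|\,\|y_k\|$ over all ways of writing $z=\sum_kx_k\otimes y_k$.
This norm is submultiplicative.

\begin{lem}\label{three}
Let $z=\sum_kx_k\otimes y_k\in A$. Then
\begin{itemize}
\item[i)] $|\varphi_t(z)|^2\le\varphi_t(z^*z)$ for all $t\ge0$;
\item[ii)] $|\varphi_R(z)|\le\|R\|\,\|z\|_\wedge$ for all $R\in\B(H)$;
\item[iii)] $|\varphi_p(z)|\le\|z\|$ for every rank one projection $p$.
\end{itemize}
\end{lem}

\begin{proof}
i) By \eqref{pair} and \eqref{markov},
$\varphi_t(x\otimes y)=(\xi|S_t(x)y\xi)$. Hence $\varphi_t(1)\le1$ and, by
complete positivity,
\[
\varphi_t(z^*z)=\sum_{k,l}(y_k\xi|S_t(x_k^*x_l)\,y_l\xi)\ge0 .
\]
So $\varphi_t$ is a positive functional, and i) is its Cauchy--Schwarz
inequality.

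ii) This holds because $i$ and $j$ are contractions.

iii) If $p$ projects onto the unit vector $\eta$, then
$\varphi_p(x\otimes y)=f(x)g(y)$, where $f(x)=(\eta|i(x))$ and
$g(y)=(j(y)|\eta)$ are linear functionals of norm at most one. For unit
vectors $u,v\in H$, the operator $\sum_k(u|y_kv)x_k$ is a slice of $z$, so it
has norm at most $\|z\|$. Applying $f$ and taking the supremum over $u,v$
gives $\|\sum_kf(x_k)y_k\|\le\|z\|$. Now apply $g$.
\end{proof}

\subsection{Counting eigenvalues}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $(\E,\F)$ be a Dirichlet form on $L^2(N,\omega)$. If $N$ is not amenable,
there is $q>1$ such that $\beta_n\ge q^n/2$ for all large $n$.

In particular, $N$ is amenable if $(\E,\F)$ has subexponential spectral
growth, or merely if $\liminf_n\beta_n^{1/n}\le1$.
\end{thm}

\begin{proof}
By Lemma \ref{criterion} and rescaling, there is $z\in A$ with
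$\|z\|<1<|\varphi_0(z)|$. Since $T_t\to1$ strongly as $t\to0$, we can fix
$t>0$ with $|\varphi_t(z)|\ge1$. Put $h:=z^*z$ and $c:=\|h\|_\wedge$, and fix
$r$ with $\|h\|<r<1$. Lemma \ref{three} i), applied in turn to
$z,h,h^2,h^4,\dots$, gives
\begin{equation}\label{lower}
\varphi_t(h^m)\ge1\qquad m=1,2,4,8,\dots
\end{equation}

If $\beta_n$ is finite, then $T_tP_n$ is a combination of $\beta_n$ rank one
projections with coefficients in $[0,1]$. The remainder $T_t(1-P_n)$ has norm
at most $e^{-tn}$. Apply Lemma \ref{three} iii) to the first part and ii) to
the second. With \eqref{lower} this gives
\begin{equation}\label{key}
1\le\beta_n\,r^m+e^{-tn}c^m\qquad m=1,2,4,8,\dots,
\end{equation}
which is also true if $\beta_n$ is infinite.

Choose $K\ge1$ with $ce^{-tK}\le1/2$. Given $n\ge K$, let $m$ be the largest
power of two with $Km\le n$, so that $m>n/(2K)$. The last term of \eqref{key}
is at most $(ce^{-tK})^m\le1/2$. Hence $\beta_n\ge r^{-m}/2\ge q^n/2$, where
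$q:=r^{-1/(2K)}>1$.
\end{proof}

\begin{rem}
The $\liminf$ condition is strictly weaker than subexponential growth. On
$N=\ell^\infty(\mathbb N)$, multiplication by any nonnegative sequence
generates a Dirichlet form. Let $n_1=2$ and $n_{k+1}=n_k^3$, and take a
sequence in which each value $n_k$ occurs $2^{n_k^2}$ times. Then
$\beta_n^{1/n}\to1$ along $n=n_{k+1}-1$, although $e^{-tL}$ is not
Hilbert--Schmidt for any $t>0$.
\end{rem}

\begin{ex}[Discrete groups]
Let $N$ be the von Neumann algebra of a countable group $\Gamma$, and let $L$
be multiplication by a conditionally negative definite function $\ell$. Then
$\beta_n=\sharp\{g:\ell(g)\le n\}$. Let $h$ be the average of
$\lambda(s)\otimes\rho(s)$ over a finite symmetric set, where $\lambda$ and
$\rho$ are the left and right regular representations. Then $\|h\|$ is the
spectral radius of the associated random walk, and $\varphi_t(h^m)$ is the
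mean of $e^{-t\ell}$ after $m$ steps. This is the link with \cite{K} and
\cite{NP}. For the word length on $\mathbb F_2$, which is conditionally
negative definite \cite{Haa}, one has $\beta_n=2\cdot3^n-1$. So an exponential
lower bound is the best possible in Theorem \ref{main}.
\end{ex}

\section{Relative amenability in the finite case}

Let now $\omega=\tau$ be a trace and $1\in B\subseteq N$ a von Neumann
subalgebra. Only Lemma \ref{three} iii) needs a substitute.

\subsection{The basic construction}
Let $E_B$ be the trace preserving conditional expectation onto $B$, and $e_B$
the projection of $H$ onto $\overline{B\xi}$. We use the following standard
facts \cite[Ch.~4]{SiSm}. The von Neumann algebra $\langle N,B\rangle$
generated by $N$ and $e_B$ equals $(JBJ)'$. One has $e_Bxe_B=E_B(x)e_B$ for
$x\in N$, and $e_B\langle N,B\rangle e_B=Be_B$. There is a faithful normal
semifinite trace $\Tr$ on $\langle N,B\rangle$ with $\Tr(xe_By)=\tau(xy)$ for
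$x,y\in N$.

The bimodule $H\otimes_BH$ is the separated completion of $N\odot N$ for the
scalar product $(x\otimes y|x'\otimes y')=\tau(y^*E_B(x^*x')y')$. Write
$y^\circ:=Jy^*J\in N'$ for $y\in N$. The algebra $A$ acts on $H\otimes_BH$ by
$(a\otimes b^\circ)(x\otimes y)=ax\otimes yb$, and we denote the norm of
$z\in A$ in this representation by $\|z\|_B$. It also acts on $H$, by
$\pi(a\otimes b^\circ)=ab^\circ$. Following Popa \cite{Po}, the inclusion
$B\subseteq N$ is \emph{amenable} if $H$ is weakly contained in
$H\otimes_BH$, that is, if $\|\pi(z)\|\le\|z\|_B$ for all $z\in A$.

\begin{lem}\label{relative}
If $R\in\langle N,B\rangle$ and $\Tr(R^*R)<\infty$, then
\[
|\varphi_R(z)|\le\Tr(R^*R)^{1/2}\,\|z\|_B\qquad z\in A.
\]
\end{lem}

\begin{proof}
Write $z=\sum_kx_k\otimes y_k^\circ$ and put $Z:=\sum_kx_ke_By_k$. Then
\[
\Tr(Z^*Z)=\sum_{k,l}\tau(y_k^*E_B(x_k^*x_l)y_l)=\|z(1\otimes1)\|^2\le\|z\|_B^2 .
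\]
For $X\in\langle N,B\rangle$ we have $e_BXe_B=be_B$ with $b\in B$, so
$\Tr(e_BXe_B)=\tau(b)=(\xi|X\xi)$. Since $i(x)=x\xi$ and
$j(y^\circ)=y^*\xi$, it follows that
\[
\Tr(RZ)=\sum_k\Tr(e_By_kRx_ke_B)=\sum_k(y_k^*\xi|Rx_k\xi)=\varphi_R(z).
\]
The Cauchy--Schwarz inequality for $\Tr$ finishes the proof.
\end{proof}

\subsection{Counting eigenvalues relative to a subalgebra}
A Dirichlet form is \emph{$B$-invariant} if the operators $T_t$ commute with
the left and right actions of $B$. In that case $T_t$ and $P_n$ lie in
$\langle N,B\rangle$, and we put $\beta_n^B:=\Tr(P_n)$. The form has
\emph{subexponential spectral growth relative to $B$} if $\Tr(e^{-sL})<\infty$
for all $s>0$.

\begin{thm}
Let $(\E,\F)$ be a $B$-invariant Dirichlet form on $L^2(N,\tau)$. If the
inclusion $B\subseteq N$ is not amenable, there is $q>1$ such that
$\beta_n^B\ge q^{2n}/4$ for all large $n$.

In particular, the inclusion is amenable if $(\E,\F)$ has subexponential
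spectral growth relative to $B$.
\end{thm}

\begin{proof}
Suppose that $|\varphi_0(z)|\le\|z\|_B$ for all $z\in A$. Then $\varphi_0$
defines a state on the C$^*$-algebra generated by $A$ on $H\otimes_BH$. So for
$a,z\in A$,
\[
\|\pi(z)\pi(a)\xi\|^2=\varphi_0(a^*z^*za)\le\|z\|_B^2\,\|\pi(a)\xi\|^2 ,
\]
and the inclusion is amenable because $\xi$ is cyclic.

If the inclusion is not amenable, there is therefore $z\in A$ with
$\|z\|_B<1<|\varphi_0(z)|$. Choose $t,h,c,r$ as in the proof of Theorem
\ref{main}, with $\|\cdot\|_B$ in place of $\|\cdot\|$. Then \eqref{lower}
holds as before. Since $\Tr((T_tP_n)^2)\le\beta_n^B$, Lemma \ref{relative} for
$T_tP_n$ and Lemma \ref{three} ii) for $T_t(1-P_n)$ give
\[
1\le(\beta_n^B)^{1/2}\,r^m+e^{-tn}c^m\qquad m=1,2,4,8,\dots
\]
The same choices of $K$, $m$ and $q$ yield $(\beta_n^B)^{1/2}\ge q^n/2$ for
$n\ge K$. Finally $\Tr(e^{-sL})\ge e^{-sn}\beta_n^B$ for every $n$, so
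$\Tr(e^{-sL})=\infty$ when $0<s<2\log q$.
\end{proof}

\begin{thebibliography}{SiSm}

\bibitem[BDL]{BDL} D. Buchholz, C. D'Antoni, R. Longo, \emph{Nuclear maps and
modular structures I. General properties}, J. Funct. Anal. \textbf{88} (1990),
233--250.

\bibitem[Ca]{Ca} M. Caspers, \emph{Gradient forms and strong solidity of free
quantum groups}, Math. Ann. \textbf{379} (2021), 271--324; arXiv:1802.01968.

\bibitem[Ci]{Ci} F. Cipriani, \emph{Dirichlet forms and Markovian semigroups
on standard forms of von Neumann algebras}, J. Funct. Anal. \textbf{147}
(1997), 259--300.

\bibitem[CS]{CS} F. Cipriani, J.-L. Sauvageot, \emph{Amenability and
subexponential spectral growth rate of Dirichlet forms on von Neumann
algebras}, Adv. Math. \textbf{322} (2017), 308--340; arXiv:1611.01749.

\bibitem[Co]{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press,
1994.

\bibitem[CTV]{CTV} Y. de Cornulier, R. Tessera, A. Valette, \emph{Isometric
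group actions on Hilbert spaces: growth of cocycles}, Geom. Funct. Anal.
\textbf{17} (2007), 770--792.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[EL]{EL} E. G. Effros, E. C. Lance, \emph{Tensor products of operator
algebras}, Adv. Math. \textbf{25} (1977), 1--34.

\bibitem[GL]{GL} S. Goldstein, J. M. Lindsay, \emph{KMS-symmetric Markov
semigroups}, Math. Z. \textbf{219} (1995), 591--608.

\bibitem[GK]{GK} E. Guentner, J. Kaminker, \emph{Exactness and uniform
embeddability of discrete groups}, J. London Math. Soc. (2) \textbf{70}
(2004), 703--718.

\bibitem[Haa]{Haa} U. Haagerup, \emph{An example of a non nuclear
C$^*$-algebra, which has the metric approximation property}, Invent. Math.
\textbf{50} (1979), 279--293.

\bibitem[K]{K} H. Kesten, \emph{Full Banach mean values on countable groups},
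Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[NP]{NP} A. Naor, Y. Peres, \emph{Embeddings of discrete groups and
the speed of random walks}, Int. Math. Res. Not. (2008), rnn076;
arXiv:0708.0853.

\bibitem[Po]{Po} S. Popa, \emph{Correspondences}, INCREST preprint, 1986.

\bibitem[SiSm]{SiSm} A. M. Sinclair, R. R. Smith, \emph{Finite von Neumann
Algebras and Masas}, London Math. Soc. Lecture Note Ser. 351, Cambridge
University Press, 2008.

\bibitem[T]{T} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer,
2003.

\end{thebibliography}

\end{document}
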